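\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\weak}{\rightharpoonup}

\title[Singular Finsler double phase problems]{Multiplicity and uniqueness for singular Finsler double phase problems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a singular Finsler double phase problem with the critical term $u^{p^*-1}$, for which Farkas and Winkert found one positive solution when the parameter $\lambda$ is small. For every bounded weight, all $1<p<q<p^*$ and positive subcritical perturbations, we show that the problem is solvable exactly on an interval $(0,\Lambda]$ and has a second solution for $\lambda$ slightly below $\Lambda$. For the weight $|x|^\alpha$ on a star-shaped domain and power perturbations, we determine all $\alpha\ge0$ for which two solutions exist throughout $(0,\Lambda)$. The exceptional $\alpha$ form an explicit half-open interval, and for them the solution is unique when $\lambda$ is small.
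\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded domain and $F\colon\R^N\to[0,\infty)$ is a Minkowski norm. This means that $F$ is positively homogeneous of degree one and that, away from the origin, $F$ is smooth and $\nabla^2(F^2/2)$ is positive definite. We assume neither that $F$ is even nor that $\partial\Omega$ is regular. Put
\[
\Phi(x,\xi)=\frac1pF^p(\xi)+\frac{\mu(x)}qF^q(\xi),\qquad A(x,\xi)=\nabla_\xi\Phi(x,\xi).
\]
For the Euclidean norm, such energy densities go back to Zhikov \cite{Zh}. The Finsler double phase operator $\Div A(x,\nabla u)$ was introduced by Farkas-Winkert \cite{FW}, together with the problem
\begin{equation}\label{P}
\begin{aligned}
-\Div A(x,\nabla u)&=u^{p^*-1}+\lambda\big(u^{\gamma-1}+g(u)\big)&&\text{in }\Omega,\\
u&>0&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
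where $\lambda>0$ and $p^*=Np/(N-p)$. They obtained one solution for small $\lambda$, provided that $0<\gamma<1$, $2\le p<q<N$, $q/p<1+1/N$, $\mu$ and $\partial\Omega$ are Lipschitz, and $g$ is subcritical.

The theory of concave-convex problems, see Ambrosetti-Brezis-Cerami \cite{ABC}, suggests much more: two solutions below an extremal parameter, one at it, and none above it. We show that the truth of this picture depends on the order at which $\mu$ vanishes, and that the dependence is not monotone.

We write $h(s)=s^{\gamma-1}+g(s)$ and $f_\lambda(s)=s^{p^*-1}+\lambda h(s)$, and we use the following hypotheses.
\begin{enumerate}
\item[(H$_0$)] $1<p<N$, $p<q$, $0<\gamma<1$, $0\le\mu\in L^\infty(\Omega)$, and $g\colon[0,\infty)\to\R$ is continuous.
\item[(H$_1$)] (H$_0$) holds, $q<p^*$, $h>0$ on $(0,\infty)$, and there are $\sigma\in[p^*-1,p^*)$ and $C>0$ such that $h(s)\le Cs^{\sigma-1}$ for $s\ge1$.
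\end{enumerate}
The relevant exponents are
\[
d=\frac{N-p}{p},\qquad \alpha_0=\frac{N(q-p)}{p},\qquad \alpha_\sigma=\alpha_0+d\,(p^*-\sigma).
\]
We call $\mu$ a \emph{power weight of order} $\alpha\ge0$ if $\mu(x)=|x|^\alpha\mu_0(x/|x|)$, where $\mu_0$ is measurable and lies between two positive constants. We call $\Omega$ \emph{star-shaped} if $t\Omega\subset\Omega$ for $0<t\le1$.

Let $X=W^{1,\mathcal H}_0(\Omega)$ be the energy space described in Section \ref{S2}. By a (weak) solution of \eqref{P} we mean $u\in X$ with $u>0$ a.\,e.\ such that, for all $\ph\in X$, the functions $u^{\gamma-1}\ph$ and $g(u)\ph$ are integrable and
\[
\int_\Omega A(x,\nabla u)\cdot\nabla\ph\,dx=\int_\Omega f_\lambda(u)\ph\,dx.
\]
Our main results read as follows.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] Under \textnormal{(H$_0$)}, problem \eqref{P} has a solution with $\|u\|_\infty\le C\lambda^{1/(p-\gamma)}$ for every small $\lambda>0$.
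\item[(ii)] Under \textnormal{(H$_1$)}, there is $\Lambda\in(0,\infty)$ such that \eqref{P} has a solution if and only if $\lambda\le\Lambda$. There are at least two solutions for all $\lambda<\Lambda$ close to $\Lambda$.
\item[(iii)] Under \textnormal{(H$_1$)}, there are at least two solutions for every $\lambda\in(0,\Lambda)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\mu^{-p/(q-p)}\in L^1(\Omega)$;
\item[(b)] $0\in\Omega$ and $\mu$ is a power weight of order $\alpha_0$;
\item[(c)] $\mu(x)=o(|x-x_0|^{\alpha_0+d})$ as $x\to x_0$ for some $x_0\in\Omega$;
\item[(d)] $\mu(x)=o(|x-x_0|^{\alpha_\sigma})$ as $x\to x_0$ for some $x_0\in\Omega$, and $\liminf_{s\to\infty}s^{1-\sigma}h(s)>0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let \textnormal{(H$_1$)} hold, and suppose that on some interval $(0,s_0)$ the function $g$ is $C^1$ and $sg'(s)$ is bounded above. Let $\Omega\ni0$ be star-shaped and let $\mu$ be a power weight of order $\alpha\in(\alpha_0,\alpha_\sigma]$. Then \eqref{P} has exactly one solution for every small $\lambda>0$.
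\end{theorem}

Uniqueness holds among all weak solutions, with no restriction on energy or symmetry. A power weight of order $\alpha<\alpha_0$ satisfies (a). Hence the two theorems, applied with $\sigma=\max\{p^*-1,\nu\}$, give the following classification, including both endpoints.

\begin{corollary}\label{C}
Let $1<p<N$, $p<q<p^*$ and $0<\gamma<1$. Let $g(s)=s^{\nu-1}$ with $1<\nu<p^*$, or let $g=0$ and $\nu=\gamma$. Let $\Omega\ni0$ be star-shaped and let $\mu$ be a power weight of order $\alpha\ge0$. If
\[
\frac{N(q-p)}p<\alpha\le\frac{N(q-p)}p+\frac{N-p}p\min\{1,p^*-\nu\},
\]
then \eqref{P} has exactly one solution for every small $\lambda>0$. For all other $\alpha$ it has at least two solutions for every $\lambda\in(0,\Lambda)$.
\end{corollary}

For instance, let $N=4$, $p=2$, $q=9/4$ and $g=0$. The weights $|x|^{1/2}$ and $|x|^2$ give two solutions throughout $(0,\Lambda)$, while $|x|$ and $|x|^{3/2}$ do not. By moving the zero of $\mu$ to the boundary, we also find that there is no choice of exponents for which the hypotheses of \cite{FW} guarantee a second solution for small $\lambda$.

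\begin{theorem}\label{T3}
Let $1<p<N$, $1<q/p<1+1/N$, $0<\gamma<1$, $g=0$ and $\mu(x)=|x|$. If $\vartheta>0$ is small and $\Omega=\{x:|x|<1,\ x_1>|x|\cos\vartheta\}$, then \eqref{P} has exactly one solution for every small $\lambda>0$.
\end{theorem}

\begin{remark}
Theorem \ref{T1}\,(i) contains \cite[Theorem 1.1]{FW}. Case (c) covers every bounded weight that vanishes on a nonempty open set. In Theorems \ref{T2} and \ref{T3} we do not determine the number of solutions when $\lambda$ is close neither to $0$ nor to $\Lambda$.
\end{remark}

The later work on singular double phase problems with the term $u^{p^*-1}$ that we know of yields one solution for small parameters. Farkas-Fiscella-Winkert \cite{FFW} treated a nonlinear boundary condition, with $1<p<q<\min\{N,p^*\}$ and bounded $\mu$. Arora-Fiscella-Mukherjee-Winkert \cite{AFMW} added a Kirchhoff term, and Garain-Mukherjee \cite{GM} allowed a sign-changing coefficient. For subcritical reactions, two solutions for small parameters were found in \cite{GM} and by Liu-Dai-Papageorgiou-Winkert \cite{LDPW}. Critical double phase problems without singular term, in particular with a weight vanishing on a ball, were studied by Colasuonno-Perera \cite{CP}.

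For operators with constant coefficients, multiplicity in singular critical problems goes back to Haitao \cite{Ha} for the Laplacian and to Giacomoni-Schindler-Tak\'a\v{c} \cite{GST} for the $p$-Laplacian, with restrictions on $p$. Kumar-R\u{a}dulescu-Sreenadh \cite{KRS} obtained an extremal parameter and multiplicity results for the $(p,q)$-Laplacian, where the critical exponent belongs to the higher phase. The closest analogue of our dichotomy is due to Naito-Sato \cite{NS}. For a nonhomogeneous semilinear critical equation in high dimensions, they found a second solution near the extremal parameter and, in a ball, uniqueness for small parameters.

The second solution is obtained by the scheme of Brezis-Nirenberg \cite{BN}. As in Tarantello \cite{Ta}, the first solution lowers the energy of a bubble. We take the maximum of the two functions instead of their sum, so that no gradient regularity is needed. Proving uniqueness by a Pohozaev identity relative to the minimal solution is a known idea for semilinear supercritical equations, see Dolbeault-Sta\'nczy \cite{DS} and the references therein. Here we subtract two local Pohozaev identities on a ball whose radius is a small power of the mass of the concentrating part.

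Section \ref{S2} contains the functional setting and the estimates which replace regularity theory. In Section \ref{S3} we prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, in this order.

\section{Preliminaries}\label{S2}

In this section we assume (H$_0$). Functions on $\Omega$ are extended by zero, and we omit $x$ and $dx$ where possible. Balls $B_r$ are centered at $0$ unless stated otherwise. The letters $c,C$ denote positive constants, and $\hat f_\lambda,\hat h$ are the primitives of $f_\lambda,h$ vanishing at $0$. We put
\begin{gather*}
H(\xi)=A(\xi)\cdot\xi=F^p(\xi)+\mu F^q(\xi),\qquad a(\xi)=|\xi|^{p-1}+\mu|\xi|^{q-1},\\
M(\xi,\xi_0)=(A(\xi)-A(\xi_0))\cdot(\xi-\xi_0).
\end{gather*}
Then $|A|\le Ca$. Young's inequality gives, for $0\le\zeta\le1$, $s\ge0$ and $\tau>0$,
\begin{equation}\label{young}
\zeta^{q-1}a(\xi)s\le\tau\zeta^qH(\xi)+C_\tau(s^p+\mu s^q).
\end{equation}

\begin{lemma}\label{Lalg}
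With $M=M(\xi,\xi_0)$ and $C=C(p,q,F)$ we have
\begin{gather}
(|\xi|+|\xi_0|)^{p-2}|\xi-\xi_0|^2\le CM,\qquad M\le C\big(\Phi(\xi)-\Phi(\xi_0)-A(\xi_0)\cdot(\xi-\xi_0)\big),\label{a1}\\
|\xi-\xi_0|^p\le C(H(\xi_0)+M),\label{a2}\\
(a(\xi)+a(\xi_0))|\xi-\xi_0|\le C\big(\sqrt{H(\xi_0)M}+M\big).\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
Let $r\in\{p,q\}$. In $\nabla^2(F^r/r)=F^{r-2}\big(F\nabla^2F+(r-1)\nabla F\otimes\nabla F\big)$ both summands are nonnegative. So this matrix is comparable to $F^{r-2}\nabla^2(F^2/2)$, hence to $|\xi|^{r-2}\,\mathrm{Id}$. Integrating along the segment from $\xi_0$ to $\xi$, we see that the contributions of $F^r/r$ to $M$ and to the last bracket in \eqref{a1} are both comparable to $(|\xi|+|\xi_0|)^{r-2}|\xi-\xi_0|^2$. This is comparable to $|\xi-\xi_0|^r$ if $|\xi-\xi_0|\ge|\xi_0|$, and to $|\xi_0|^{r-2}|\xi-\xi_0|^2$ otherwise. All assertions follow.
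\end{proof}

The space $X\subset W^{1,p}_0(\Omega)$ is the completion of $C_0^\infty(\Omega)$ under $\|u\|=\|\nabla u\|_p+\|\mu^{1/q}\nabla u\|_q$. For $q\le p^*$ it is the Musielak-Orlicz Sobolev space of \cite{FW}, with an equivalent norm. It is reflexive, and $E(u)=\int\Phi(\nabla u)$ is convex, coercive and $C^1$ on $X$. Inequalities such as $E'(u)\ge\omega$ are understood by testing with nonnegative functions. We use the following elementary facts.
\begin{enumerate}
\item[(X1)] A bounded sequence in $X$ that converges in measure converges weakly. By approximation, $\phi(x,u_1,u_2)\in X$ if $u_1,u_2\in X$, $\phi$ is Lipschitz, and $\phi(\cdot,0,0)$ has compact support in $\Omega$. The map $u\mapsto u_+$ is continuous.
\item[(X2)] If $\omega\ge0$ and $\int\omega|\ph|\le C\|\ph\|$ on $X$, then $X\hookrightarrow L^1(\omega\,dx)$ is compact. Indeed, $\ph_n\weak0$ implies $|\ph_n|\weak0$.
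\item[(X3)] If $u_n\weak u$ and $M(\nabla u_n,\nabla u)\to0$ in measure, then $\nabla u_n\to\nabla u$ in measure by \eqref{a1}. Hence $E'(u_n)\weak E'(u)$.
\end{enumerate}
We also use the standard iteration lemma \cite[Lemma 7.1]{Gi}: for $b>1$ there is $c=c(N,p,b)$ such that nonnegative numbers $Y_j$ satisfy
\begin{equation}\label{iter}
Y_{j+1}^{p/p^*}\le Lb^jY_j\ \text{ for all }j\ge0,\quad Y_0\le cL^{-N/p}\quad\Longrightarrow\quad Y_j\to0.
\end{equation}

\begin{lemma}\label{Lsup}
Let $u\in X$ and $K,L>0$ satisfy $\int H(\nabla(u-k)_+)\le L\int_{\{u>k\}}u^{p^*}$ for all $k\ge K/2$. There is $c=c(N,p,F)$ such that $\int(u-K/2)_+^{p^*}\le cL^{-N/p}$ implies $u\le K$. In particular, under \textnormal{(H$_1$)} every solution of \eqref{P} is bounded.
\end{lemma}

\begin{proof}
Let $k_j=K(1-2^{-j-1})$ and $Y_j=\int(u-k_j)_+^{p^*}$. On $\{u>k_{j+1}\}$ we have $u\le2^{j+2}(u-k_j)$. So Sobolev's inequality gives $Y_{j+1}^{p/p^*}\le CL2^{jp^*}Y_j$, and \eqref{iter} applies. For a solution, one $L$ works for all $K\ge2$, and we take $K$ large.
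\end{proof}

The next lemma combines Moser's logarithmic estimate with De Giorgi's iteration. See Colombo-Mingione \cite{CM} for related estimates.

\begin{lemma}\label{Lpos}
Let $B_R\subset B_{2R}\Subset\Omega$ be concentric balls with any center, and let $v\in X$, $L\ge0$ and $\ell>0$. Let $y=\pm(v-s)$ for some $s\in\R$ and one choice of sign. Suppose that
\[
y\ge0,\qquad\pm E'(v)\ge-L,\qquad\ell^{q-p}\mu\le R^{q-p}\qquad\text{in }B_{2R}.
\]
If $y\ge\ell$ on at least half of $B_R$, then $y\ge c\ell-(LR^p)^{1/(p-1)}$ in $B_R$, where $c=c(N,p,q,F)\in(0,1)$.
\end{lemma}

\begin{proof}
Let $\eps>(LR^p)^{1/(p-1)}$ and $Z=(\log(\ell/(y+\eps)))_+$. For $R\le\rho<\rho'\le2R$ let $\zeta$ be a cutoff function between $B_\rho$ and $B_{\rho'}$. For $k\ge0$ we test with $\zeta^q\big((y+\eps)^{1-p}-(\ell e^{-k})^{1-p}\big)_+$ and apply \eqref{young} with $s=(y+\eps)|\nabla\zeta|$. This gives
\[
\int_{B_\rho}|\nabla(Z-k)_+|^p\le C\int_{B_{\rho'}\cap\{Z>k\}}\big(|\nabla\zeta|^p+\mu\ell^{q-p}|\nabla\zeta|^q+L\eps^{1-p}\big)\le\frac{CR^{q-p}}{(\rho'-\rho)^q}\,|B_{\rho'}\cap\{Z>k\}|.
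\]
Since $Z=0$ on half of $B_R$, the Sobolev-Poincar\'e inequality applies to $(Z-k)_+$ in $B_\rho$. Thus $Y_j=R^{-N}|B_{R(1+2^{-j})}\cap\{Z>K(1-2^{-j})\}|$ satisfies $Y_{j+1}^{p/p^*}\le CK^{-p}2^{j(p+q)}Y_j$. By \eqref{iter}, $Z\le K$ in $B_R$ for some $K=K(N,p,q,F)$.
\end{proof}

We solve the purely singular problem by the approximation of Boccardo-Orsina \cite{BO}.

\begin{lemma}\label{Lz}
For $t>0$ there is $z_t\in X$ with $0<z_t\le Ct^{1/(p-\gamma)}$ and $E'(z_t)=tz_t^{\gamma-1}$. The embedding $X\hookrightarrow L^1(z_t^{\gamma-1}dx)$ is compact. If $0<u\in X$ and $E'(u)\ge tu^{\gamma-1}$, then $u\ge z_t$.
\end{lemma}

\begin{proof}
Convex minimization gives $y_n\ge0$ with $E'(y_n)=t((y_n)_++1/n)^{\gamma-1}$. Testing with $(y_n-y_{n+1})_+$ shows that $y_n$ increases, and testing with $y_n$ gives $\int H(\nabla y_n)\le t\int y_n^\gamma$. So $y_n\weak z$ in $X$ and $\|z\|_{p^*}\le Ct^{1/(p-\gamma)}$. Fatou's lemma yields $\int z^{\gamma-1}|\ph|\le C_t\|\ph\|$. Hence $z>0$, and (X2) applies.

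Since $\langle E'(y_n),y_n-z\rangle\le0$, we get $\int M(\nabla y_n,\nabla z)\to0$, so $E'(y_n)\weak E'(z)$. By Lemma \ref{Lpos} with $L=0$ and small $\ell$, the $y_n$ with $n$ large have a common positive lower bound on any given compact subset of $\Omega$. Thus $E'(z)=tz^{\gamma-1}$ holds on $C_0^\infty(\Omega)$, and on $X$ by density. Lemma \ref{Lsup}, with $L=t(K/2)^{\gamma-p^*}$ and $K$ a large multiple of $t^{1/(p-\gamma)}$, gives the upper bound. The last assertion follows by testing with $(z-u)_+$.
\end{proof}

The following Caccioppoli inequality is used for both multiplicity and uniqueness.

\begin{lemma}\label{Lrel}
Let $u,v\in X$ with $0\le v\le\delta$ and $E'(v)\ge0$, and put $w=(u-v)_+$. For $0<t\le\delta$ and $0\le s_1\le s_2\le\delta$ we have, with $C=C(p,q,F)$,
\[
\int_{\{w\ge t,\ s_1\le v\le s_2\}}H(\nabla v)\le C\,\frac{(s_2-s_1)\delta}{t^2}\int_{\{0<w<t\}}M(\nabla u,\nabla v).
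\]
\end{lemma}

\begin{proof}
Denote the last integral by $\mathcal M$ and let $\eta=\min\{w/t,1\}$. Testing with $\eta^2\min\{(s_2-v)_+,s_2-s_1\}$ and using \eqref{a3}, we obtain
\[
\int_{\{s_1\le v\le s_2\}}\eta^2H(\nabla v)\le C\,\frac{s_2-s_1}t\left[\Big(\mathcal M\int\eta^2H(\nabla v)\Big)^{1/2}+\mathcal M\right].
\]
The choice $s_1=0$, $s_2=\delta$ gives $\int\eta^2H(\nabla v)\le C\delta^2t^{-2}\mathcal M$. We insert this on the right-hand side.
\end{proof}

Finally, we recall the sharp Sobolev inequality for norms which need not be even, see Cordero-Erausquin-Nazaret-Villani \cite{CNV} and Ciraolo-Figalli-Roncoroni \cite[Appendix A]{CFR}. The best constant $S$ in $S\|V\|_{p^*}^p\le\int_{\R^N}F^p(\nabla V)$, for $0\le V\in\mathcal D^{1,p}(\R^N)$, is attained by
\[
U(x)=c\,\big(1+F^\circ(-x)^{p/(p-1)}\big)^{-d},\qquad F^\circ(x)=\max_{F(\xi)=1}x\cdot\xi.
\]
We choose $c$ such that $\int F^p(\nabla U)=\int U^{p^*}=S^{N/p}$. The function $U$ is Lipschitz. For $|x|\ge1$, $U$ and $|\nabla U|$ are comparable to $|x|^{-(N-p)/(p-1)}$ and $|x|^{-(N-1)/(p-1)}$, respectively.

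\section{Proof of the main results}\label{S3}

We begin with existence. For $z=z_t$ as in Lemma \ref{Lz}, we define
\[
J_\lambda(u)=E(u)-\int_\Omega\int_0^{u(x)}f_\lambda(\max\{s,z(x)\})\,ds\,dx.
\]

\begin{lemma}\label{Lss}
Assume \textnormal{(H$_0$)} and $f_\lambda(z)\ge tz^{\gamma-1}$. Let $\bar u\in X\cap L^\infty(\Omega)$ satisfy $\bar u\ge z$ and $E'(\bar u)\ge f_\lambda(\bar u)$. Then $J_\lambda$ attains its minimum on $\{u\in X:u\le\bar u\}$ at a solution $u_\lambda\ge z$ of \eqref{P}, and $J_\lambda(u_\lambda)\le J_\lambda(0)=0$.
\end{lemma}

\begin{proof}
Replace $\max\{s,z\}$ by $\min\{\max\{s,z\},\bar u\}$. This does not change $J_\lambda$ on $\{u\le\bar u\}$, and the new reaction is bounded in modulus by $Cz^{\gamma-1}$. So the new functional is coercive, weakly lower semicontinuous and G\^ateaux differentiable. If $u$ is a global minimizer, testing with $(z-u)_+$ and $(u-\bar u)_+$ gives $z\le u\le\bar u$.
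\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,(i)]
Since $z_{3\lambda}\le C\lambda^{1/(p-\gamma)}$, for small $\lambda$ we have $\frac\lambda2s^{\gamma-1}\le f_\lambda(s)\le3\lambda s^{\gamma-1}$ whenever $0<s\le\|z_{3\lambda}\|_\infty$. We apply Lemma \ref{Lss} with $z=z_{\lambda/2}$ and $\bar u=z_{3\lambda}$.
\end{proof}

From now on we assume (H$_1$). Let $\Lambda>0$ be the supremum of the $\lambda$ for which \eqref{P} is solvable. Fix $0\ne\zeta\in C_0^\infty(\Omega)$ with $0\le\zeta\le1$. Testing with $\zeta^q(1+u)^{1-q}$ and using \eqref{young} gives
\[
\int\zeta^q(1+u)^{1-q}f_\lambda(u)\le C\int(|\nabla\zeta|^p+\mu|\nabla\zeta|^q).
\]
As $q<p^*$ and $h>0$, we have $\inf_{s>0}(1+s)^{1-q}f_\lambda(s)\to\infty$ as $\lambda\to\infty$. Hence $\Lambda<\infty$.

Let $\lambda_0\in(0,\Lambda)$ be arbitrary. We fix $t>0$ with $f_{\lambda_0}(s)\ge ts^{\gamma-1}$ for all $s>0$, and we use $z=z_t$ for all $\lambda\in[\lambda_0,2\Lambda]$. Every solution for such a parameter is bounded, lies above $z$, and is a supersolution for smaller parameters. So Lemma \ref{Lss} gives a solution with $J_\lambda\le0$ for each $\lambda\in[\lambda_0,\Lambda)$.

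For $\max\{1,\sigma\}<r<p^*$ we have
\[
\big|f_\lambda(\max\{s,z\})-s_+^{p^*-1}\big|\le C\big(z^{\gamma-1}+s_+^{r-1}\big),
\]
and $X$ embeds compactly into $L^1(z^{\gamma-1}dx)\cap L^r(\Omega)$. Therefore $J_\lambda$ differs from
\[
I(u)=E(u)-\frac1{p^*}\int u_+^{p^*}
\]
by a sequentially weakly continuous $C^1$ functional whose derivative maps weakly convergent sequences to strongly convergent ones. Testing with $(z-u)_+$ shows that critical points of $J_\lambda$ solve \eqref{P}. For fixed $\ell\in(q,p^*)$, the same growth bound gives
\begin{equation}\label{AR}
\ell J_\lambda(u)-\langle J_\lambda'(u),u\rangle\ge c\|u\|^p-C\qquad\text{for }u\in X,\ \lambda\in[\lambda_0,2\Lambda].
\end{equation}

\begin{lemma}\label{LPS}
Let $\lambda_n\to\lambda$ in $[\lambda_0,2\Lambda]$, $\sup_nJ_{\lambda_n}(u_n)<\infty$ and $J_{\lambda_n}'(u_n)\to0$. Then a subsequence of $(u_n)$ converges weakly and a.\,e.\ to a solution of \eqref{P} with parameter $\lambda$.
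\end{lemma}

\begin{proof}
By \eqref{AR} we may assume that $u_n\to u$ weakly and a.\,e. Following Boccardo-Murat \cite{BM}, let $\ph_n=\max\{-1,\min\{u_n-u,1\}\}$. Then $\ph_n\to0$ weakly in $X$, and strongly in $L^{p^*}(\Omega)$ and $L^1(z^{\gamma-1}dx)$. Hence
\[
\int_{\{|u_n-u|<1\}}M(\nabla u_n,\nabla u)=\langle E'(u_n)-E'(u),\ph_n\rangle\to0.
\]
By (X3) we can pass to the limit and obtain $J_\lambda'(u)=0$.
\end{proof}

Letting $\lambda_n\uparrow\Lambda$, we obtain a solution $\bar u$ for $\lambda=\Lambda$. For $\lambda\in[\lambda_0,\Lambda)$, let $u_\lambda$ be given by Lemma \ref{Lss} with this $\bar u$. Let $\Gamma$ be the set of continuous paths $\pi\colon[0,1]\to X$ with $\pi(0)=u_\lambda$ and $J_\lambda(\pi(1))<J_\lambda(u_\lambda)$. It is nonempty since $q<p^*$. We put
\[
c_\lambda=\inf_{\pi\in\Gamma}\max_{[0,1]}J_\lambda\circ\pi-J_\lambda(u_\lambda).
\]

\begin{proposition}\label{Pc}
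Suppose that $u_\lambda$ is the only solution of \eqref{P}. Then there is a bounded sequence $0\le V_n\in X$ with $|\{V_n>0\}|\to0$, $\inf_n\|V_n\|_{p^*}>0$ and
\begin{equation}\label{level}
c_\lambda\ge\limsup_{n\to\infty}\max_{t\ge0}I(tV_n)\ge\frac1NS^{N/p}.
\end{equation}
\end{proposition}

\begin{proof}
We first show that $c_\lambda>0$. The function $h(\bar u)$ has a positive lower bound, $s^{\gamma-1}$ decreases, and $g$ is uniformly continuous on bounded intervals. So there is $t\in(0,\|\bar u\|_\infty]$ with $f_\lambda(\bar u+s)\le f_\Lambda(\bar u)$ for $0\le s\le2t$. It follows that
\[
f_\lambda(\bar u+s)\le f_\Lambda(\bar u)+C(s-t)_+^{p^*-1}\quad\text{for all }s\ge0.
\]
For $u\in X$ let $w=(u-\bar u)_+$ and $y(u)=\|(w-t)_+\|_{p^*}$. By \eqref{a1} and the equation for $\bar u$,
\[
J_\lambda(u)-J_\lambda(u-w)\ge c\int_{\{w>0\}}M(\nabla u,\nabla\bar u)-Cy(u)^{p^*}.
\]
By Sobolev's inequality, \eqref{a2} and Lemma \ref{Lrel}, the integral is at least $cy(u)^p$. Since $u-w\le\bar u$, we get $J_\lambda(u)\ge J_\lambda(u_\lambda)+cy(u)^p-Cy(u)^{p^*}$. As $y$ is continuous and $y(u_\lambda)=0$, this proves $c_\lambda>0$.

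The deformation lemma \cite[Lemma 2.3]{Wi} now gives $(u_n)$ with $J_\lambda(u_n)\to J_\lambda(u_\lambda)+c_\lambda$ and $J_\lambda'(u_n)\to0$. By Lemma \ref{LPS} we may assume that $u_n\to u_\lambda$ weakly and a.\,e. As in \cite{FFW}, we split $u_n$ at a high level. Let $K=\|u_\lambda\|_\infty+1$ and $V_n=(u_n-K)_+$. Then $|\{V_n>0\}|\to0$ and $V_n\weak0$. Moreover,
\[
E(u_n)=E(u_n-V_n)+E(V_n),\qquad\int(u_n)_+^{p^*}=\int u_\lambda^{p^*}+\int V_n^{p^*}+o(1).
\]
Weak lower semicontinuity of $E$ and $\langle J_\lambda'(u_n),V_n\rangle\to0$ yield
\begin{equation}\label{split}
c_\lambda\ge\limsup_{n\to\infty}I(V_n),\qquad\int H(\nabla V_n)=\int V_n^{p^*}+o(1).
\end{equation}
Suppose that $\|V_n\|_{p^*}\to0$ along a subsequence. Then $(u_n)_+\to u_\lambda$ in $L^{p^*}(\Omega)$, so $E(u_n)-E(u_\lambda)\le\langle E'(u_n),u_n-u_\lambda\rangle\to0$. This contradicts $c_\lambda>0$. Hence we may assume $\inf_n\|V_n\|_{p^*}>0$. Since $p,q<p^*$, the second relation in \eqref{split} shows that the maximum point of $t\mapsto I(tV_n)$ tends to $1$. This gives the first inequality in \eqref{level}. The second follows from the definition of $S$.
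\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,(ii)]
Only the second solution remains to be found. By \eqref{AR} there is $R$, independent of $\lambda\in[\lambda_0,\Lambda)$, such that
\begin{equation}\label{ray}
\langle J_\lambda'(u),u\rangle\le-1\quad\text{if }\|u\|\ge R\text{ and }J_\lambda(u)\le1.
\end{equation}
In particular $\|u_\lambda\|<R$. There is no solution for $\lambda'=2\Lambda-\lambda$. So, by Lemma \ref{LPS}, $\|J_{\lambda'}'\|$ is bounded away from zero on sublevel sets of $J_{\lambda'}$. Along a normalized negative pseudo-gradient flow starting at $u_\lambda$, the functional $J_{\lambda'}$ therefore decreases to $-\infty$, and the flow line is unbounded.

We stop it when it first reaches $\|u\|=R$. Up to that point $J_\lambda\le J_\lambda(u_\lambda)+C(\Lambda-\lambda)$, with $C$ independent of $\lambda$. If $C(\Lambda-\lambda)<1$, we continue along the ray through the endpoint, on which $J_\lambda$ decreases to $-\infty$ by \eqref{ray}. Hence $c_\lambda\le C(\Lambda-\lambda)$, and \eqref{level} fails for $\lambda$ close to $\Lambda$.
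\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}\,(iii)]
Given $\lambda\in(0,\Lambda)$, take $\lambda_0=\lambda$ and suppose that $u_\lambda$ is the only solution. Let $V_n$ be as in Proposition \ref{Pc}. In case (a) we have the contradiction
\[
\int|\nabla V_n|^p\le\Big(\int\mu|\nabla V_n|^q\Big)^{p/q}\Big(\int_{\{V_n>0\}}\mu^{-p/(q-p)}\Big)^{1-p/q}\to0.
\]

In case (b) we put $x_0=0$ and extend $\mu$ to $\R^N$ homogeneously. In cases (c) and (d) we extend it by zero. The integrals in $E$ and $I$ are now taken over $\R^N$. By Lemma \ref{Lpos} there are a ball $B\Subset\Omega$ centered at $x_0$ and $k>0$ with $u_\lambda\ge k$ in $B$. For $0\le W\in X$ vanishing outside $B$, consider the path
\[
u^t=u_\lambda+\big(tW-(u_\lambda-k)_+\big)_+,\qquad j(t)=J_\lambda(u^t)-J_\lambda(u_\lambda),\qquad t\ge0.
\]
In $B$ we have $u^t=\max\{u_\lambda,k+tW\}$, so $E(u^t)\le E(u_\lambda)+E(tW)$. For every measurable $D\supset\{W>0\}$ of finite measure it follows that
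\begin{equation}\label{path}
j(t)\le E(tW),\qquad j(t)\le E(tW)-\int_D\hat f_\lambda(k+tW)+\hat f_\lambda(\|u_\lambda\|_\infty)|D|.
\end{equation}
Given $T>1$ and $0\le V\in\mathcal D^{1,p}(\R^N)$, we set
\begin{equation}\label{WDe}
D=\{V>k/T\},\qquad W=(V-k/T)_+,\qquad e=\int_{\R^N\setminus D}F^p(\nabla V).
\end{equation}
Sobolev's inequality for $\min\{V,k/T\}$ gives $|D|+\int_{\R^N\setminus D}V^{p^*}\le Ce^{p^*/p}$. So for $0\le t\le T$ we have $k+tW\ge tV$ and
\begin{equation}\label{gain}
E(tW)-\frac1{p^*}\int_D(tV)^{p^*}+C|D|\le I(tV)-\frac{t^p}p\,e+C'e^{p^*/p}.
\end{equation}

\emph{Cases (c) and (d).} Let $\theta=1$ in case (c) and $\theta=p^*-\sigma\le1$ in case (d). Fix $T$ with $T^p/p<T^{p^*}/p^*$, and take $V(x)=\eps^{-d}U((x-x_0)/\eps)$ with $\eps\to0$. The set $D$ lies between two balls about $x_0$ with radii comparable to $\eps^{1/p}$. Hence $W$ is admissible in \eqref{path}, and $c\eps^d\le e\le C\eps^d$. Since $q>p-1$, we have $N+\alpha_0+d<q(N-1)/(p-1)$, so $|y|^{\alpha_0+d\theta}|\nabla U(y)|^q$ is integrable. By dominated convergence,
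\[
\int\mu F^q(\nabla V)=\eps^{-\alpha_0}\int\mu(x_0+\eps y)F^q(\nabla U(y))\,dy=o(\eps^{d\theta}).
\]
Choose $t_0>0$ such that $E(tW)\le S^{N/p}/(2N)$ for $t\le t_0$ and all small $\eps$. In case (d) we also have $\int_D\hat h(tV)\ge c\eps^{N-d\sigma}=c\eps^{d\theta}$ for $t\ge t_0$. In both cases \eqref{path} and \eqref{gain} give
\[
j(t)\le\Big(\frac{t^p}p-\frac{t^{p^*}}{p^*}\Big)S^{N/p}-c\eps^{d\theta}+o(\eps^{d\theta})\qquad\text{for }t_0\le t\le T.
\]
For small $\eps$ we get $j(T)<0$ and $c_\lambda<S^{N/p}/N$, contradicting \eqref{level}.

\emph{Case (b).} Fix $T>1$ with $I(TV_n)<0$ for all $n$, and take $V(x)=\rho^{-d}V_n(x/\rho)$. As $\mu$ has order $\alpha_0$, we have $I(tV)=I(tV_n)$ and $\|V\|=\|V_n\|$. When $\rho$ runs through $(0,\infty)$, the number $e$ in \eqref{WDe} moves continuously from $0$ to $\int F^p(\nabla V_n)\ge c$. So we can choose $\rho=\rho_n$ such that $e$ has a prescribed small value. The constants below depend neither on $n$ nor on $e$.

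Now $W$ need not vanish outside $B$. Let $\zeta$ be smooth with $0\le\zeta\le1$, $\zeta=0$ near $0$, and $1-\zeta\in C_0^\infty(B)$. Let $\beta=qp^*/(p^*-q)$. We use \eqref{path} with $\widetilde W=(1-\zeta^\beta)W\in X$ in place of $W$. Since $\|\widetilde W\|\le C$, there is $t_0>0$ with $j(t)\le S^{N/p}/(2N)$ for $t\le t_0$. Put
\[
Z=\int\zeta^\beta W^{p^*},\qquad Z'=\int\big(\zeta^{\beta-p}W^p+\zeta^{\beta-q}W^q\big).
\]
Young's inequality gives $Z'\le\tau Z+C_\tau|D|$ for every $\tau>0$. The H\"older and Sobolev inequalities give
\[
Z\le\|W\|_{p^*}^{p^*-p}\|\zeta^{\beta/p}W\|_{p^*}^p\le C\int\zeta^\beta|\nabla W|^p+CZ'.
\]
As $\mu\ge c$ on $\{\zeta>0\}$ and $q>p$, we conclude that
\begin{equation}\label{ZZ}
Z+Z'\le\tau\int\zeta^\beta\mu F^q(\nabla W)+C_\tau|D|\qquad\text{for every }\tau>0.
\end{equation}
Convexity of $\Phi$ and the inequality $k+t\widetilde W\ge(1-\zeta^\beta)tV$ yield, for $t\le T$,
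\[
E(t\widetilde W)\le E(tW)-\int\zeta^\beta\Phi(t\nabla W)+CZ',\qquad\int_D(k+t\widetilde W)^{p^*}\ge\int_D(tV)^{p^*}-C(Z+|D|).
\]
For $t\ge t_0$, \eqref{ZZ} allows us to absorb $Z$ and $Z'$. So \eqref{path} and \eqref{gain} give
\[
j(t)\le I(tV_n)-\frac{t_0^p}p\,e+Ce^{p^*/p}\qquad\text{for }t_0\le t\le T.
\]
Fix $e$ so small that the last two terms have a negative sum $-\eps$. Then $j(T)<0$, and $c_\lambda\le\max\{S^{N/p}/(2N),\ \max_tI(tV_n)-\eps\}$ for all $n$. This contradicts \eqref{level}.
\end{proof}

We turn to uniqueness. Let $\Omega$ be star-shaped, let $\mu$ be a power weight of order $\alpha>\alpha_0$, and put $\kappa=(\alpha-\alpha_0)/q>0$. Fix a radial $\chi_1\in C_0^\infty(B_2)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $B_1$, and let $\chi_r=\chi_1(\cdot/r)$. For $\chi=\chi_r$ or $\chi\equiv1$ we define
\[
P(x,\xi)=\chi\big(dH(\xi)+\kappa\mu F^q(\xi)\big)+\Phi(\xi)\,x\cdot\nabla\chi-(A(\xi)\cdot\nabla\chi)(x\cdot\xi).
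\]
Uniformly in $r$, we have $|P|\le CH$ and $|\nabla_\xi P|\le Ca$.

\begin{lemma}\label{LPoh}
Every solution $u$ of \eqref{P} satisfies $\int P(x,\nabla u)\le\int\hat f_\lambda(u)\Div(\chi x)$. Equality holds if $\chi$ has compact support in $\Omega$.
\end{lemma}

\begin{proof}
For small $|t|$, the map $\Theta_t(x)=(1+t\chi(x))x$ is a diffeomorphism of $\R^N$, and $\mu\circ\Theta_t=(1+t\chi)^\alpha\mu$. It maps $\Omega$ into $\Omega$ for $t\le0$, and also for $t>0$ if $\chi$ has compact support in $\Omega$. For such $t$ we have $u_t=u\circ\Theta_t^{-1}\in X$. We test with $u_t-u$ and use the convexity of $E$ and the concavity of $s^\gamma$. This shows that $\Psi(t)\ge\Psi(0)$, where
\[
\Psi(t)=E(u_t)-\frac\lambda\gamma\int u_t^\gamma-\int\big(u^{p^*-1}+\lambda g(u)\big)u_t.
\]
We differentiate the first two terms after a change of variables, noting that $N\Phi-H+\frac\alpha q\mu F^q=dH+\kappa\mu F^q$. In the third term, $u$ is bounded and $(u_t-u)/t\to-\chi x\cdot\nabla u$ in $L^1$. After an integration by parts we obtain $\Psi'(0)=\int P(x,\nabla u)-\int\hat f_\lambda(u)\Div(\chi x)$.
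\end{proof}

For a solution $u$ we write $Q(D)=\int_D\mu F^q(\nabla u)$. Taking $\chi\equiv1$ and using $\int H(\nabla u)\ge\int u^{p^*}$ and $d=N/p^*$, we get
\begin{equation}\label{poh}
\kappa Q(\Omega)\le N\lambda\int\hat h(u).
\end{equation}

Now let $g$ be as in Theorem \ref{T2}, let $\lambda$ be small, and write $f=f_\lambda$. Put $k=c_0\lambda^{1/(p^*-\gamma)}<1$ with a small constant $c_0$. With constants independent of $\lambda$ and $\Omega$, we have
\begin{equation}\label{fk}
\begin{gathered}
c\lambda s^{\gamma-1}\le f(s)\le C\lambda s^{\gamma-1}\quad\text{and}\quad f(s)\le-Csf'(s)\qquad\text{for }0<s\le k,\\
f(s)\le Cs^{p^*-1}\quad\text{and}\quad\hat f(s)\le Cs^{p^*}\qquad\text{for }s\ge k/2.
\end{gathered}
\end{equation}
Let $v$ be the solution from Theorem \ref{T1}\,(i) and $\delta=\|v\|_\infty$. Then $4\delta\le k$ for small $\lambda$. Since $f$ decreases on $(0,k]$, testing with $(v-u)_+$ and $(u-v)_+$ shows:
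\begin{equation}\label{min}
\text{every solution $u$ satisfies $u\ge v$, and $u=v$ if $u\le k$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that there are solutions $u\ne v$ along a sequence $\lambda\to0$. All limits refer to this sequence, and constants are independent of $\lambda$. Put $\theta=p^*-\sigma\in(0,1]$, $\phi(t)=\min\{t,t^\theta\}$, $w=u-v\ge0$, $M=M(\nabla u,\nabla v)$ and
\[
m=\int_{\{u>k\}}\big(u^{p^*-1}+u^\sigma\big),\qquad Q_1=Q(\{u>1\}).
\]
By \eqref{min}, $m>0$. We will prove that $m\le CQ_1$ and $Q_1=o(m)$, which is absurd.

We test both equations with $\min\{w,t\}\le\min\{t,u^{1-\theta}t^\theta\}$ and subtract. By \eqref{fk},
\begin{equation}\label{basic}
\int_{\{w<t\}}M+\int_{\{u\le k\}}(f(v)-f(u))\min\{w,t\}\le Cm\phi(t)\qquad\text{for }t>0,
\end{equation}
and both integrands are nonnegative. Dividing by $t\to0$ gives $\int_{\{u\le k\}}(f(v)-f(u))\le Cm$. Together with $f\le-Ckf'$ on $(0,k]$, this proves the first of the two estimates
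\begin{equation}\label{two}
\int_{\{u\le k\}}\big(\hat f(u)-\hat f(v)\big)\le Ckm,\qquad\int_{\{w\ge\delta\}}H(\nabla v)\le C\delta m.
\end{equation}
The second follows from Lemma \ref{Lrel} and \eqref{basic}. Since $N+\alpha>q$, we also have the weighted Hardy inequality
\begin{equation}\label{hardy}
\int\mu\big(|\nabla W|+|W|/|x|\big)^q\le C\int\mu F^q(\nabla W)\qquad\text{for }W\in X.
\end{equation}

\emph{Step 1: $Q(\Omega)\le C\lambda$ and $m\to0$.} For $\eps\in(0,1]$ let
\[
W=(u-1)_+,\qquad\psi=\eps|x|^{-d},\qquad Y=|\nabla W|+W/|x|.
\]
We test with $W^{-\theta}(W-\psi)_+$. This is admissible because $u$ is bounded and $\psi\ge c\eps$ in $\Omega$. We get
\[
\frac12\int_{\{W>2\psi\}}W^\sigma\le C\int_{\{W>\psi\}}W^{-\theta}(Y^p+\mu Y^q).
\]
Note that $\sigma-p^*q/p=-\alpha_\sigma/d$ and $|x|^{\alpha_\sigma}\le C\mu$. So on $\{W>\psi\}$ we have $W^{-\theta}\le C_\eps$ and
\[
W^{-\theta}Y^p\le\tau W^\sigma+C_\tau W^{-\alpha_\sigma/d}Y^q\le\tau W^\sigma+C_{\tau,\eps}\,\mu Y^q.
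\]
Taking $\tau$ small and using \eqref{hardy}, we arrive at
\begin{equation}\label{key}
\int W^\sigma\le2\int_{\{W\le2\psi\}}W^\sigma+C_\eps Q_1.
\end{equation}
As $d\sigma<N$, this implies $\int W^\sigma\le C\eps^\sigma+C_\eps Q(\Omega)$. With $\eps=1$, \eqref{poh} gives $Q(\Omega)\le C\lambda(1+Q(\Omega))$, so $Q(\Omega)\le C\lambda$. Since $\eps$ is arbitrary, $\int W^\sigma\to0$. Moreover, $u\to0$ in measure by \eqref{hardy}. Hence $m\le C\int(\min\{u,1\}^{p^*-1}+W^\sigma)\to0$.

\emph{Step 2: $m\le CQ_1$.} For $t\ge k$, the function $\min\{(w-\delta)_+,t/2\}$ equals $t/2$ on $\{u>t\}$. Sobolev's inequality, \eqref{a2}, \eqref{basic} and \eqref{two} give
\[
t^p|\{u>t\}|^{p/p^*}\le C\int_{\{\delta<w<t\}}(H(\nabla v)+M)\le Cm\phi(t).
\]
Let $T\ge2$. We use $t^{p^*-1}+t^\sigma\le2t^{p^*}/\phi(t)$ and sum over $t=2^jk\le T$, $j\ge0$, to obtain
\[
m_T:=\int_{\{k<u\le T\}}\big(u^{p^*-1}+u^\sigma\big)\le Cm\sum_t(m\phi(t))^{p^*/p-1}\le Cm(mT^\theta)^{p^*/p-1}.
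\]
On $\{u>T\}$ we have $W\ge u/2>T/2$. So $m\le m_T+C\int W^\sigma$, and \eqref{key} yields
\[
m\le Cm_T+C\int_{\{4\psi>T\}}\psi^\sigma+C_\eps Q_1\le Cm(mT^\theta)^{p^*/p-1}+C\eps^{p^*}T^{-\theta}+C_\eps Q_1.
\]
We choose $T$ such that $mT^\theta$ is a small constant which makes the first term at most $m/4$. By Step 1, $T\ge2$ eventually. Then we fix $\eps$ such that the second term is at most $m/4$. This proves the claim.

From now on $K\in(0,1)$ is fixed. Constants $C$ do not depend on $K$, while $C_K$ and the terms $o(m)$ may.

\emph{Step 3: $u\le K$ outside $B_r$ for small $\lambda$, where $r=m^\varsigma$ with some $\varsigma=\varsigma(N,p,q,\alpha)>0$.} Let $k_j=K(1-2^{-j-1})$, $r_j=r(1-2^{-j-1})$ and $Y_j=\int_{\{|x|>r_j\}}(u-k_j)_+^{p^*}$. Let $\zeta$ be a cutoff function which vanishes in $B_{r_j}$ and equals $1$ outside $B_{r_{j+1}}$. We test with $\zeta^q(u-k_{j+1})_+$, use \eqref{young} and \eqref{fk}, and apply Sobolev's inequality to $\zeta^{q/p}(u-k_{j+1})_+$. Since $p,q<p^*$, we get
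\[
Y_{j+1}^{p/p^*}\le C_K2^{jq}r^{-q}\int_{\{|x|>r_j,\ u>k_{j+1}\}}u^{p^*}\le C_K2^{j(q+p^*)}r^{-q}Y_j.
\]
Let $W_0=(u-K/2)_+$, so that $|\{W_0>0\}|\le C_Km$. The Sobolev and H\"older inequalities, \eqref{hardy} and Step 1 give
\[
Y_0^{p/p^*}\le C\int_{\{|x|>r/4\}}\big(|\nabla W_0|+W_0/|x|\big)^p\le C_Kr^{-\alpha p/q}m^{1-p/q}.
\]
If $\varsigma$ is small, then $Y_0=o(r^{Nq/p})$, and \eqref{iter} proves the claim.

\emph{Step 4: $\omega:=\osc_{B_{2r}}v\le Cm^c$.} Fix $R_0$ with $B_{2R_0}\Subset\Omega$. Since $\alpha>q-p$ and $\delta\to0$, the condition $\ell^{q-p}\mu\le R^{q-p}$ of Lemma \ref{Lpos} holds in $B_{2R}$ for all $\ell\le\delta$ and $R\le R_0$. By \eqref{fk}, $\int H(\nabla v)=\int vf(v)\le C$. Testing with a fixed cutoff function therefore gives $\lambda\int_{B_{R_0}}v^{\gamma-1}\le C$. So $v\ge c\lambda^{1/(1-\gamma)}$ on half of $B_{R_0}$. By Lemma \ref{Lpos} with $L=0$, this holds on all of $B_{R_0}$ with a smaller $c$. Hence $0\le f(v)\le C$ in $B_{R_0}$.

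For $2R\le R_0$, one of the functions $v-\inf_{B_{2R}}v$ and $\sup_{B_{2R}}v-v$ is at least $\frac12\osc_{B_{2R}}v$ on half of $B_R$. Lemma \ref{Lpos} gives $\osc_{B_R}v\le(1-c)\osc_{B_{2R}}v+CR^{p/(p-1)}$. Iteration yields $\osc_{B_R}v\le CR^c$, and the claim follows.

\emph{Step 5: with $\chi=\chi_r$ we have}
\begin{equation}\label{err}
\int_{\{u\le K\}}|P(x,\nabla u)-P(x,\nabla v)|\le CKm+o(m).
\end{equation}
The integrand vanishes outside $B_{2r}$ and, by \eqref{a3}, it is at most $C(\sqrt{H(\nabla v)M}+M)$. By \eqref{basic}, $\int_{\{u\le K\}}M\le CKm$. We estimate the integral of $\sqrt{H(\nabla v)M}$ by the Cauchy-Schwarz inequality on three kinds of sets.

The set $\{w\ge\delta,\ u\le K\}$ contributes at most $C\sqrt\delta\,m$, by \eqref{two}. The set $\{w<m^2\}$ contributes at most $Cm^{3/2}$, by \eqref{basic}. The rest is covered by $O(\log(1/m))$ layers $B_{2r}\cap\{t\le w<2t\}$ with $m^2\le t\le\delta$. On $B_{2r}$ the values of $v$ lie in an interval of length $\omega$. So Lemma \ref{Lrel} and \eqref{basic} show that the integrals of $H(\nabla v)$ and $M$ over such a layer are at most $C\omega\delta m/t$ and $Cmt$, respectively. The layers therefore contribute at most $Cm\sqrt\omega\log(1/m)$ in total, which is $o(m)$ by Step 4.

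\emph{Step 6: conclusion.} For small $\lambda$ we have $B_{2r}\Subset\Omega$. We subtract the identities of Lemma \ref{LPoh} for $u$ and $v$. By Step 3, $\chi_r=1$ and $\nabla\chi_r=0$ on $\{u>K\}$. By \eqref{two} and \eqref{fk},
\[
\int_{\{u>K\}}|P(x,\nabla v)|\le C\delta m,\qquad\int_{\{u\le K\}}\big(\hat f(u)-\hat f(v)\big)\le Ckm+CKm.
\]
Together with \eqref{err}, this gives
\[
d\int_{\{u>K\}}H(\nabla u)+\kappa Q(\{u>K\})\le d\int_{\{u>K\}}u^{p^*}+N\lambda\int_{\{u>K\}}\hat h(u)+CKm+o(m).
\]
The term with $\hat h$ is at most $C_K\lambda m=o(m)$. Testing with $(u-K)_+$ shows that $\int_{\{u>K\}}H(\nabla u)\ge\int_{\{u>K\}}u^{p^*}-Km$. Therefore $\kappa Q_1\le CKm+o(m)$. As $K$ is arbitrary, $Q_1=o(m)$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $0<\alpha_0<1=\alpha$ and $q<p^*$. So Lemma \ref{LPoh} and \eqref{poh}--\eqref{min} apply. Let $u$ be a solution and $\Sigma_s=\{s<|x|<2s\}$. The constants below depend only on $N,p,q,\gamma,F$. Poincar\'e's inequality on spherical caps gives, for every bounded radial $\eta\ge0$,
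\begin{equation}\label{cap}
\int\eta\,\frac{u^p}{|x|^p}\le C\vartheta^p\int\eta F^p(\nabla u),\qquad\int\eta\mu\,\frac{u^q}{|x|^q}\le C\vartheta^q\int\eta\mu F^q(\nabla u).
\end{equation}
In $\Omega$ we have $u^\gamma\le1+\min\{(u/|x|)^p,\mu(u/|x|)^q\}$. Hence \eqref{poh} gives $Q(\Omega)\le C\lambda$ for small $\lambda$.

Let $\eps_0\in(0,1)$ be a small constant. If $\int u^{p^*}\le\eps_0$, then $u\le k$ by Lemma \ref{Lsup} and \eqref{fk}, and so $u=v$. Otherwise there is $\rho\in(0,1)$ with $\int_{\{|x|>\rho\}}u^{p^*}=\eps_0$. We show that this is impossible for small $\lambda$.

For $r\ge2\rho$ put
\[
\zeta=\min\{1,(|x|/\rho-1)_+\},\qquad\eta=\zeta^q\min\{|x|/r,\,r/|x|\}^{N+1},\qquad e_r=(\rho/r)^{N+1}+r^N.
\]
Then $\int\eta\le Cr^N$. By H\"older's inequality, $\int_{\Sigma_\rho}((u/\rho)^p+\mu(u/\rho)^q)\le C(1+\rho^{1-\alpha_0})\le C$. Testing with $\eta u$ and using \eqref{young} and \eqref{cap}, we obtain
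\[
\int\eta H(\nabla u)\le\int\eta u^{p^*}+\Big(\frac14+C\vartheta^p\Big)\int\eta H(\nabla u)+Ce_r.
\]
The H\"older and Sobolev inequalities give
\[
\int\eta u^{p^*}\le\eps_0^{p/N}\|\eta^{1/p}u\|_{p^*}^p\le C\eps_0^{p/N}\Big(\int\eta H(\nabla u)+e_r\Big).
\]
We fix $\vartheta$ and $\eps_0$ small enough to absorb. Then $\int_{\Sigma_r}(H(\nabla u)+u^{p^*})\le Ce_r$.

Testing with $\chi_ru$ now gives $\int\chi_rH(\nabla u)\ge\int\chi_ru^{p^*}-Ce_r$. So Lemma \ref{LPoh} and \eqref{cap} yield
\[
\kappa Q(B_r)\le Ce_r+C\lambda\int_{B_{2r}}u^\gamma\le Ce_r+C\lambda Q(B_r).
\]
Thus $Q(B_r)\le Ce_r$ for small $\lambda$. For $s\in[\rho,1]$ we take $r=2\sqrt s$ and obtain $Q(\Sigma_s)\le C\min\{s,\lambda\}$. By Sobolev's inequality on $\Sigma_s$, \eqref{cap} and H\"older's inequality, $\|u\|_{L^{p^*}(\Sigma_s)}^q\le Cs^{\alpha_0-1}Q(\Sigma_s)$. Summing over $s=2^j\rho\le1$, $j\ge0$, and using $0<\alpha_0<1$, we find
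\[
\eps_0\le C\sum_s\big(s^{\alpha_0-1}\min\{s,\lambda\}\big)^{p^*/q}\le C\lambda^{\alpha_0p^*/q}.
\]
This is false for small $\lambda$, and the proof is complete.
\end{proof}

\end{document}
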